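\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}

\title{The Infinite Log-convexity of the Ap\'ery and Cohen-Rhin Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a criterion for a small perturbation of a Stieltjes moment sequence to be infinitely log-convex. We use it to prove that the Ap\'ery numbers for $\zeta(2)$ and the Cohen-Rhin numbers are infinitely log-convex, although the former are not a Stieltjes moment sequence. This settles the two remaining cases of a conjecture of Chen and Xia. We also show that the Motzkin numbers, the Fine numbers, the Franel numbers of every order and the generalized Ap\'ery numbers become infinitely log-convex when finitely many initial terms are removed.
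\end{abstract}

\maketitle

\section{Introduction}

The numbers
\[
A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2,\qquad
B_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k
\]
come from Ap\'ery's rational approximations to $\zeta(3)$ and $\zeta(2)$ \cite{Apery}. Their analogues for $\zeta(4)$ are the numbers $U_n$ of Cohen and Rhin \cite{Cohen}. We have $B_0=1$, $B_1=3$, $U_0=1$, $U_1=12$, and for $n\ge1$,
\begin{align}
(n+1)^2B_{n+1}&=(11n^2+11n+3)B_n+n^2B_{n-1},\label{RB}\\[4pt]
(n+1)^5U_{n+1}&=3(2n+1)(3n^2+3n+1)(15n^2+15n+4)U_n\label{RU}\\
&\qquad+3n^3(9n^2-1)U_{n-1}.\nonumber
\end{align}

For a sequence $a=\{a_n\}_{n=0}^\infty$, let
\[
(\LL a)_n=a_na_{n+2}-a_{n+1}^2\qquad(n\ge0).
\]
A positive sequence $a$ is $k$-log-convex if $\LL a,\ldots,\LL^ka$ are nonnegative, and infinitely log-convex if this holds for every $k$. It is strictly infinitely log-convex if all the sequences $\LL^ka$ are positive.

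Do\v{s}li\'c \cite{Doslic} proved that $\{A_n\}$ is log-convex, and Chen and Xia \cite{CX} proved that $\{A_n\}$, $\{B_n\}$ and $\{U_n\}$ are $2$-log-convex. They conjectured \cite[Conjecture 5.4]{CX} that these three sequences and the large Schr\"oder numbers are infinitely log-convex. The second part of their conjecture says that the Motzkin numbers, the Fine numbers and the Franel numbers of orders $3$ and $4$ are $k$-log-convex from some index on, this index depending on $k$.

The second part was proved by Hou and Zhang \cite{HZ} by means of asymptotic expansions. Wang and Zhu \cite{WZ} showed that every Stieltjes moment sequence is infinitely log-convex. This covers the Schr\"oder numbers, see \cite{LMW}, and by a theorem of Edgar \cite{Edgar} it covers $A_n$. To our knowledge, the cases of $B_n$ and $U_n$ have remained open. A conjecture attributed to Sokal in \cite[Conjecture 5.2]{WZ} asserts that $\{B_n\}$ is a Stieltjes moment sequence too, but Theorem \ref{T-not} below shows that it is not.

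We shall prove that $\{B_n\}_{n=0}^\infty$ and $\{U_n\}_{n=0}^\infty$ are strictly infinitely log-convex (Theorem \ref{T-main}), so that the conjecture of Chen and Xia holds in full. We also strengthen its second part: one starting index serves for all $k$. This is proved for a large class of sequences with polynomial recurrences (Theorem \ref{T-tail} and Corollaries \ref{C-rec} and \ref{C-gen}).

The closest work in method concerns log-concavity. Liu and Mao \cite{LM} and Xie, Zhang and Zhang \cite{XZZ} proved the infinite log-concavity of several sequences by showing, with holomorphic estimates on nested disks, that each iteration roughly doubles the second difference of the logarithm. They finish with an invariant ratio bound of the kind found by Craven and Csordas \cite{CC} and McNamara and Sagan \cite{MS}. Doubling is the mechanism here as well, but we obtain it from a factorization of moment sequences, at all depths at once. We need an invariant ratio bound, together with a finite calculation, only at six indices for $B_n$ and two for $U_n$.

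Section 2 contains the criterion, which compares a sequence with a moment sequence of a special form. In Section 3 we construct such a moment sequence from a three-term recurrence, and in Section 4 we bound the error of the construction for $B_n$ and $U_n$. The theorems on infinite log-convexity are proved in Section 5.

\section{A criterion}

By a \emph{moment sequence} we always mean a Stieltjes moment sequence, that is, $s_n=\int u^n\,d\mu(u)$ for a nonnegative measure $\mu$ on $[0,\infty)$. Shifts, termwise products and convergent sums of moment sequences are moment sequences. So is $\LL s$, as shown in \cite{WZ}; indeed,
\[
(\LL s)_n=\frac12\iint(uv)^n(u-v)^2\,d\mu(u)\,d\mu(v).
\]
For a positive sequence $a$, put
\[
x_n(a)=\log\frac{a_na_{n+2}}{a_{n+1}^2},\qquad
y_n(a)=e^{x_n(a)}-1=\frac{(\LL a)_n}{a_{n+1}^2}.
\]
Let $\alpha>0$. We call a sequence $m$ \emph{$\alpha$-admissible} if $m_n=g_ns_n$, where $g$ and $s$ are positive, $\{s_n\}$ and $\{x_n(g)\}$ are moment sequences, and $x_n(g)\ge\alpha/(n+2)^2$ for $n\ge0$. The requirement that $\{x_n(g)\}$ be a moment sequence comes from the theory of infinitely divisible moment sequences; see Berg \cite{Berg}. Throughout the paper,
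\[
\xi_{k,n}=\frac{\alpha\,2^k}{(n+k+2)^2}.
\]

\begin{lem}\label{L-double}
If $m$ is $\alpha$-admissible, then $\LL^km$ is positive and $x_n(\LL^km)\ge\xi_{k,n}$ for all $k,n\ge0$.
\end{lem}

\begin{proof}
We have $(\LL m)_n=g_n's_n'$, where
\[
g'_n=g_{n+1}^2,\qquad s'_n=y_n(g)s_ns_{n+2}+(\LL s)_n.
\]
Since $y_n(g)=\sum_{j\ge1}x_n(g)^j/j!$ is a positive moment sequence, so is $s'$. The same is true of $x_n(g')=2x_{n+1}(g)$. By induction, $(\LL^km)_n$ is the product of $g_{n+k}^{2^k}$ and a positive moment sequence. The latter factor is log-convex, so $x_n(\LL^km)\ge2^kx_{n+k}(g)\ge\xi_{k,n}$.
\end{proof}

The growth of a perturbation under iteration will be measured by the following product. For a parameter $\theta>0$, let
\[
w_{k,n}=\frac{\theta(n+k+2)^2}{2^k},\qquad
\Pi(n)=\prod_{k=0}^\infty(1+w_{k,n}).
\]

\begin{thm}\label{T-crit}
Let $m$ be $\alpha$-admissible, and let $S_n>0$ for $n\ge N$. Let $\varepsilon,q,\rho,\theta$ be positive numbers with
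\[
\rho\le\left(\frac{N+2}{N+3}\right)^2,\qquad
\theta\ge\frac{10(1+\rho)^2}{9\alpha(1+\rho^2)}.
\]
Assume that
\begin{itemize}
\item[$(C_1)$] $|\log(S_n/m_n)|\le\varepsilon q^{n-N}$ for $n\ge N$;
\item[$(C_2)$] $q\,\Pi(n+1)\le\rho\,\Pi(n)$ for $n\ge N$;
\item[$(C_3)$] $9\varepsilon\,\Pi(N)(1+\rho^2)^{k+1}\min(1,w_{k,N})\le1$ for $k\ge0$.
\end{itemize}
Then $\{S_n\}_{n=N}^\infty$ is strictly infinitely log-convex, and
\begin{equation}\label{growth}
x_n(\LL^kS)\ge\tfrac9{10}\,\xi_{k,n}\qquad(k\ge0,\ n\ge N).
\end{equation}
\end{thm}

\begin{proof}
For $k\ge0$ and $n\ge N$, set
\[
E_{k,n}=\varepsilon q^{n-N}(1+\rho^2)^k\prod_{i<k}(1+w_{i,n}).
\]
Every factor of $\Pi(n)$ increases with $n$, so $(C_2)$ gives $E_{k,n+1}\le\rho E_{k,n}$. By the choice of $\theta$,
\begin{equation}\label{theta}
\frac{(1+\rho)^2}{\xi_{k,n}}\le\frac9{10}(1+\rho^2)w_{k,n}.
\end{equation}
Hence, by $(C_3)$,
\[
\frac{(1+\rho)^2E_{k,N}}{\xi_{k,N}}
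\le\frac9{10}\,\varepsilon\,\Pi(N)(1+\rho^2)^{k+1}\frac{w_{k,N}}{1+w_{k,N}}\le\frac1{10}.
\]
Since $\xi_{k,n+1}\ge\rho\,\xi_{k,n}$ for $n\ge N$, it follows that
\begin{equation}\label{small}
(1+\rho)^2E_{k,n}\le\tfrac1{10}\xi_{k,n}\qquad(k\ge0,\ n\ge N).
\end{equation}

We show by induction on $k$ that for all $n\ge N$,
\begin{equation}\label{ind}
(\LL^kS)_n>0\quad\text{and}\quad
\left|\log\frac{(\LL^kS)_n}{(\LL^km)_n}\right|\le E_{k,n}.
\end{equation}
The case $k=0$ is $(C_1)$. If \eqref{ind} holds for $k$, then
\[
|x_n(\LL^kS)-x_n(\LL^km)|\le E_{k,n}+2E_{k,n+1}+E_{k,n+2}\le(1+\rho)^2E_{k,n}.
\]
With Lemma \ref{L-double} and \eqref{small}, this gives \eqref{growth} for this $k$. In particular, $(\LL^{k+1}S)_n>0$. Now apply the identity
\[
\log(\LL a)_n=\log a_n+\log a_{n+2}+\log\bigl(1-e^{-x_n(a)}\bigr)
\]
to $a=\LL^kS$ and to $a=\LL^km$. The derivative of $\log(1-e^{-x})$ lies between $0$ and $1/x$, and both values of $x_n(a)$ are at least $\frac9{10}\xi_{k,n}$. Using \eqref{theta}, we get
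\begin{align*}
\left|\log\frac{(\LL^{k+1}S)_n}{(\LL^{k+1}m)_n}\right|
&\le(1+\rho^2)E_{k,n}+\frac{10(1+\rho)^2}{9\xi_{k,n}}E_{k,n}\\
&\le(1+\rho^2)(1+w_{k,n})E_{k,n}=E_{k+1,n}.
\end{align*}
Thus \eqref{ind} and \eqref{growth} hold for every $k$.
\end{proof}

Condition $(C_2)$ will be checked with the following estimate.

\begin{lem}\label{L-Pi}
For all integers $n,K\ge0$,
\[
\frac{\Pi(n+1)}{\Pi(n)}\le\left(\frac{n+K+2}{n+2}\right)^2
\exp\frac{\theta(4n+4K+14)}{2^K}.
\]
\end{lem}

\begin{proof}
For $k<K$, bound $(1+w_{k,n+1})/(1+w_{k,n})$ by $(n+k+3)^2/(n+k+2)^2$; the product of these bounds telescopes. For $k\ge K$, bound it by $\exp(w_{k,n+1}-w_{k,n})$, and use $\sum_{k\ge K}(2n+2k+5)2^{-k}=(4n+4K+14)2^{-K}$.
\end{proof}

\section{Constructing an admissible sequence}

Suppose that $S_0>0$, $S_1=b_0S_0$ and
\[
S_{n+1}=b_nS_n+c_nS_{n-1}\qquad(n\ge1),
\]
where all the coefficients are positive. Put
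\begin{equation}\label{gk}
g_n=\prod_{i=1}^n\frac{c_i}{b_i},\qquad v_n=\frac{S_n}{g_n},\qquad
\kappa_n=\frac{c_{n+1}}{b_nb_{n+1}}\qquad(n\ge0).
\end{equation}
The recurrence becomes
\begin{equation}\label{Rv}
\kappa_0v_1=v_0,\qquad\kappa_nv_{n+1}=v_n+v_{n-1}\quad(n\ge1).
\end{equation}
We shall replace $\kappa_n$ by a nearby moment sequence $\tilde\kappa_n$. The first lemma shows that the new recurrence has a solution which is a moment sequence. We write $\hat h(z)=\int_0^\infty e^{-zt}h(t)\,dt$.

\begin{lem}\label{L-Volt}
Let $\tilde\kappa_n=\kappa\,(1+\hat h(n))$, where $\kappa>0$ and $h$ is a continuous function with $0\le h(t)\le Cte^{-t/3}$ for some constant $C$. Then there are positive numbers $s_{-1},s_0,s_1,\ldots$ such that $\{s_n\}_{n=0}^\infty$ is a moment sequence and
\begin{equation}\label{Rs}
\tilde\kappa_ns_{n+1}=s_n+s_{n-1}\qquad(n\ge0).
\end{equation}
\end{lem}

\begin{proof}
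Let $\Lambda$ be the positive root of $\kappa\Lambda=1+1/\Lambda$, and let
\[
P(t)=1+\frac{e^t}\Lambda-\kappa\Lambda e^{-t}=1-e^{-t}+\frac{2\sinh t}\Lambda.
\]
Consider the Volterra equation
\begin{equation}\label{Volt}
P(t)\sigma(t)=\kappa\Lambda\left(h(t)+\int_0^th(t-u)e^{-u}\sigma(u)\,du\right)\qquad(t>0).
\end{equation}
As $P(t)\ge2t/\Lambda$, there is a constant $M$ with $0\le\kappa\Lambda h(t-u)/P(t)\le M$ for $0\le u\le t$. So the successive approximations starting from $0$ increase to a solution, and
\[
0\le\sigma(t)\le M\exp\left(M\int_0^te^{-u}du\right)\le Me^M.
\]
The right side of \eqref{Volt} is then integrable on $(0,\infty)$. Since $P(t)$ grows like $e^t$, we have $\hat\sigma(-1)<\infty$. Take the Laplace transform of \eqref{Volt} at $n\ge0$ and add the equation $1+1/\Lambda=\kappa\Lambda$. The result is
\[
1+\hat\sigma(n)+\frac{1+\hat\sigma(n-1)}\Lambda
=\kappa\Lambda\bigl(1+\hat h(n)\bigr)\bigl(1+\hat\sigma(n+1)\bigr).
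\]
Hence $s_n=\Lambda^n(1+\hat\sigma(n))$ has the required properties.
\end{proof}

The second lemma compares this solution with $v_n$.

\begin{lem}\label{L-comp}
Let $\tilde\kappa_n$ and $s_n$ be as in Lemma \ref{L-Volt}, and suppose that $\delta_n=\log(\tilde\kappa_n/\kappa_n)\ge0$ for $n\ge0$. Define
\begin{equation}\label{eta}
\eta_2=\delta_1+\tilde\kappa_0,\qquad
\eta_{n+1}=\delta_n+\tilde\kappa_{n-1}\eta_n\quad(n\ge2).
\end{equation}
If $\sum\eta_n$ converges, then, after $s$ is multiplied by a suitable positive constant,
\[
\left|\log\frac{S_n}{g_ns_n}\right|\le\sum_{i>n}\eta_i\qquad(n\ge1).
\]
\end{lem}

\begin{proof}
Let $p_n=v_{n-1}/v_n$ and $\tilde p_n=s_{n-1}/s_n$ for $n\ge1$. By \eqref{Rv} and \eqref{Rs}, both numbers lie in $(0,\tilde\kappa_{n-1}]$, and
\[
p_{n+1}=\frac{\kappa_n}{1+p_n},\qquad
\tilde p_{n+1}=\frac{\tilde\kappa_n}{1+\tilde p_n}.
\]
The case $n=1$ gives $|\log(p_2/\tilde p_2)|\le\eta_2$. The derivative of $\log(1+e^u)$ is at most $e^u$, so
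\[
|\log(p_{n+1}/\tilde p_{n+1})|\le\delta_n+\tilde\kappa_{n-1}|\log(p_n/\tilde p_n)|.
\]
Thus $|\log(p_n/\tilde p_n)|\le\eta_n$ for $n\ge2$. Since $\log(p_n/\tilde p_n)=\log(v_{n-1}/s_{n-1})-\log(v_n/s_n)$, the sequence $\log(v_n/s_n)$ converges. Scale $s$ so that the limit is $0$, and sum the differences.
\end{proof}

\section{Error bounds for $B_n$ and $U_n$}

For $\frac14<\beta\le\frac13$, let
\[
\omega_\beta=\sqrt{\beta-\tfrac14},\qquad
f_\beta(z)=\frac{z^4}{(z^2+z+\beta)(z^2-z+\beta)}.
\]
The recurrences \eqref{RB} and \eqref{RU} are of the type considered in Section 3, and in both cases the formula for $b_n$ also gives the correct $b_0$. We have $c_n/b_n=\gamma(n)$, where for $B_n$,
\begin{equation}\label{dataB}
\gamma(z)=\frac{z^2}{11(z^2+z+\frac3{11})},\qquad
\kappa_n=\frac{f_{3/11}(n+1)}{121},
\end{equation}
and for $U_n$,
\begin{equation}\label{dataU}
\begin{split}
\gamma(z)&=\frac{z^3(z^2-\frac19)}{10(z+\frac12)(z^2+z+\frac13)(z^2+z+\frac4{15})},\\[4pt]
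\kappa_n&=\frac{f_{1/3}(n+1)f_{4/15}(n+1)}{2700}\cdot\frac{(n+1)^2-\frac19}{(n+1)^2-\frac14}.
\end{split}
\end{equation}
Since $1/f_\beta(z)=1-(1-2\beta)z^{-2}+\beta^2z^{-4}$ and $1-2\beta>2\beta^2$, the function $f_\beta$ decreases to $1$ on $[1,\infty)$. So $\kappa_n$ is decreasing in both cases.

\begin{lem}\label{L-g}
Let $\alpha=1$ for $B_n$ and $\alpha=5/2$ for $U_n$, and let $g$ be given by \eqref{gk}. Then $\{x_n(g)\}$ is a moment sequence, and $x_n(g)\ge\alpha/(n+2)^2$ for $n\ge0$.
\end{lem}

\begin{proof}
For $z\ge1$ we have $\gamma'(z)/\gamma(z)=\hat\psi(z)$, where in the two cases
\begin{align*}
\psi(t)&=2-2e^{-t/2}\cos(\omega_{3/11}t),\\
\psi(t)&=3+2\cosh(t/3)-e^{-t/2}\bigl(1+2\cos(\omega_{1/3}t)+2\cos(\omega_{4/15}t)\bigr).
\end{align*}
In both, $\psi(t)\ge2\alpha(1-e^{-t/2})\ge0$. Therefore
\[
x_n(g)=\log\frac{\gamma(n+2)}{\gamma(n+1)}
=\int_0^\infty e^{-nt}\,\frac{e^{-t}-e^{-2t}}t\,\psi(t)\,dt
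\]
is a moment sequence. Moreover, $\hat\psi(z)\ge\alpha/(z(z+\frac12))$. This lower bound is convex, so its integral over $[n+1,n+2]$ is at least its value at $n+\frac32$, which exceeds $\alpha/(n+2)^2$.
\end{proof}

The inverse Laplace transform of $f_\beta-1$ changes sign, but only far from the origin. We discard its negative part.

\begin{lem}\label{L-f}
Let $\frac14<\beta\le\frac13$, $\omega=\omega_\beta$, $\varphi=3\arctan(2\omega)$ and $T_\beta=(\pi-\varphi)/\omega$. There is a continuous function $h_\beta$ with $0\le h_\beta(t)\le Cte^{-t/2}$ such that for $n\ge0$,
\[
0\le\log\frac{1+\hat h_\beta(n)}{f_\beta(n+1)}\le\frac{e^{-T_\beta(n+1/2)}}{10(n+\frac12)^2}.
\]
Moreover, $T_{3/11}>14$, $T_{4/15}>18$ and $T_{1/3}>5.44$.
\end{lem}

\begin{proof}
Let $\tau=\frac12+i\omega$, so that $\tau^3=\beta^{3/2}e^{i\varphi}$ and $0<\varphi\le\pi/2$. The denominator of $f_\beta$ is $(z^2-\tau^2)(z^2-\bar\tau^2)$, and $\tau^2-\bar\tau^2=2i\omega$. Hence for real $z\ge1$,
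\[
f_\beta(z)-1=\frac1\omega\operatorname{Im}\frac{\tau^4}{z^2-\tau^2}=\hat H(z),
\]
where
\[
H(t)=\frac{\operatorname{Im}(\tau^3\sinh\tau t)}\omega
=\frac{\beta^{3/2}}\omega\left(\sinh\frac t2\,\sin(\varphi+\omega t)+e^{-t/2}\cos\varphi\,\sin\omega t\right).
\]
Write $T=T_\beta$. Both sines are nonnegative on $[0,T]$, so both are at least $-\omega(t-T)$ for $t\ge T$. Note that $T\ge T_{1/3}=\pi\sqrt3>5.44$ and $\beta^{3/2}<0.193$. Thus $H\ge0$ on $[0,T]$, while for $t\ge T$,
\[
H(t)\ge-\beta^{3/2}(t-T)\cosh\frac t2\ge-\frac{t-T}{10}\,e^{t/2}.
\]
Take $h_\beta(t)=e^{-t}\max(H(t),0)$. The bound on $h_\beta$ follows from $|\sinh\tau t|\le|\tau|te^{t/2}$, and
\[
0\le1+\hat h_\beta(n)-f_\beta(n+1)\le\int_T^\infty\frac{t-T}{10}e^{-(n+1/2)t}\,dt
=\frac{e^{-T(n+1/2)}}{10(n+\frac12)^2}.
\]
Since $f_\beta(n+1)\ge1$, the estimate for the logarithm follows. The bounds on $T_{3/11}$ and $T_{4/15}$ come from $T_\beta\ge\pi/\omega-6$, with $\omega^{-2}=44$ and $60$.
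\end{proof}

Define $\tilde\kappa_n$ by replacing each $f_\beta(n+1)$ in \eqref{dataB} and \eqref{dataU} by $1+\hat h_\beta(n)$. The last factor in \eqref{dataU} is already of this form, with the function $\frac5{18}e^{-t}\sinh(t/2)$ in place of $h_\beta$. Sums and convolutions of functions that are $O(te^{-t/2})$ on $(0,\infty)$ are $O(te^{-t/3})$. So Lemma \ref{L-Volt} applies to $\tilde\kappa_n$, and $\delta_n\ge0$. By Lemma \ref{L-g}, the resulting sequence $m_n=g_ns_n$ is $\alpha$-admissible. It remains to estimate the numbers \eqref{eta}.

\begin{lem}\label{L-B}
There is a $1$-admissible sequence $m$ such that for $n\ge6$,
\[
|\log(B_n/m_n)|\le1.5\cdot10^{-12}\cdot100^{6-n}.
\]
\end{lem}

\begin{proof}
Lemma \ref{L-f} gives $\delta_0<4\cdot10^{-4}$ and $\delta_n<10^{-9}\cdot100^{1-n}$ for $n\ge1$. As $\kappa_0=1/75$ and $\kappa_1=16/1725$, we get $\tilde\kappa_0<1/74$ and $\tilde\kappa_n<1/107$ for $n\ge1$. Induction in \eqref{eta} yields $\eta_n\le100^{2-n}/70$ for $n\ge2$. Now apply Lemma \ref{L-comp}.
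\end{proof}

\begin{lem}\label{L-U}
There is a $\frac52$-admissible sequence $m$ such that for $n\ge2$,
\[
|\log(U_n/m_n)|\le6\cdot10^{-7}\cdot230^{2-n}.
\]
\end{lem}

\begin{proof}
Here $\delta_n\le e^{-5.44(n+1/2)}/(5(n+\frac12)^2)$. Thus $\delta_0<0.053$, $\delta_1<3\cdot10^{-5}$ and $\delta_n<4\cdot10^{-8}\cdot230^{2-n}$ for $n\ge2$. As $\kappa_0=1/1071$ and $\kappa_1<1/2100$, we get $\tilde\kappa_0<1/1000$ and $\tilde\kappa_n<1/2000$ for $n\ge1$. So $\eta_2<1.03\cdot10^{-3}$, and by induction $\eta_n\le5.6\cdot10^{-7}\cdot230^{3-n}$ for $n\ge3$. Again apply Lemma \ref{L-comp}.
\end{proof}

\section{The infinite log-convexity}

We first combine the criterion with the bounds of Section 4.

\begin{thm}\label{T-main}
The sequences $\{B_n\}_{n=0}^\infty$ and $\{U_n\}_{n=0}^\infty$ are strictly infinitely log-convex.
\end{thm}

\begin{proof}
We apply Theorem \ref{T-crit} with $\rho=1/16$ and the parameters below. The number $K$ will be used for the indices $n<N$.
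\[
\begin{array}{c|ccccc|c}
S&\alpha&N&\varepsilon&q&\theta&K\\ \hline
B&1&6&1.5\cdot10^{-12}&1/100&5/4&7\\
U&5/2&2&6\cdot10^{-7}&1/230&1/2&4
\end{array}
\]
The requirement on $\theta$ reads $\alpha\theta\ge2890/2313$, which holds since $\alpha\theta=5/4$. Condition $(C_1)$ is Lemma \ref{L-B} or Lemma \ref{L-U}. Lemma \ref{L-Pi}, with its parameter equal to $n+2$, gives
\[
\frac{\Pi(n+1)}{\Pi(n)}\le4\exp\frac{\theta(8n+22)}{2^{n+2}}.
\]
The right side decreases with $n$. At $n=N$ it is less than $5.7<100/16$ for $B$, and less than $13.2<230/16$ for $U$. This proves $(C_2)$.

The product of the first ten factors of $\Pi(N)$ is less than $1.5\cdot10^{10}$ for $B$ and less than $3.9\cdot10^4$ for $U$. The logarithm of the remaining product is at most
\[
\sum_{k\ge10}w_{k,N}=\frac{\theta\bigl((N+13)^2+2\bigr)}{512},
\]
which is less than $0.89$ and $0.23$, respectively. So $\Pi(N)<4\cdot10^{10}$ for $B$ and $\Pi(N)<5\cdot10^4$ for $U$, and $\varepsilon\Pi(N)<0.06$ in both cases. Next, $(1+\rho^2)^{k+1}<1.1$ for $k\le19$, we have $w_{19,N}<1$, and $(1+\rho^2)^{k+1}w_{k,N}$ decreases for $k\ge19$. Hence the left side of $(C_3)$ is less than $9\cdot0.06\cdot1.1<1$. This proves \eqref{growth} for all $k\ge0$ and $n\ge N$.

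We turn to the indices $n<N$. If $a$ and $\LL a$ are positive, then $(\LL a)_n=a_{n+1}^2y_n(a)$ gives the identity
\begin{equation}\label{Ry}
1+y_n(\LL a)=y_n(a)\,y_{n+2}(a)\left(1+\frac1{y_{n+1}(a)}\right)^2,
\end{equation}
see \cite[Lemma 2.1]{HZ}. As long as $\LL^kS$ is positive, define
\[
Y_k=\min_{0\le n<N}y_n(\LL^kS),\qquad Z_k=\min_{n=N,\,N+1}y_n(\LL^kS).
\]
If $Y_k>0$, then $\LL^{k+1}S$ is positive as well, and \eqref{Ry} shows that
\begin{equation}\label{Y}
Y_{k+1}\ge Y_k\min(Y_k,Z_k)-1.
\end{equation}
So it suffices to prove that $Y_k>0$ for every $k$.

The rational numbers $y_n(\LL^kS)$ with $n<N$ and $k\le K$ are determined by $B_0,\ldots,B_{21}$ and by $U_0,\ldots,U_{11}$. Evaluating them from \eqref{RB}, \eqref{RU} and \eqref{Ry} gives the following values, rounded here to three significant figures.
\[
\begin{array}{c|cccccc|cc}
&\multicolumn{6}{c|}{y_n(\LL^kB)}&\multicolumn{2}{c}{y_n(\LL^kU)}\\
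k&n=0&1&2&3&4&5&n=0&1\\ \hline
0&1.11&0.222&0.100&0.0570&0.0369&0.0259&4.58&0.646\\
1&2.38&0.529&0.269&0.164&0.111&0.0809&6.92&1.16\\
2&4.33&0.931&0.509&0.321&0.224&0.166&11.5&2.01\\
3&8.49&1.63&0.930&0.594&0.419&0.315&23.0&3.84\\
4&19.6&3.16&1.81&1.14&0.801&0.600&63.1&8.94\\
5&60.5&7.68&4.11&2.46&1.67&1.23&&\\
6&317&28.2&12.6&6.71&4.22&2.93&&\\
7&4290&219&69.5&29.1&15.5&9.55&&
\end{array}
\]
Thus $Y_k>0$ for $k\le K$, and $Y_K\ge8$.

In both cases $\frac9{10}\xi_{k,N+1}$ increases with $k$, and it exceeds $0.44$, $0.71$ and $1.18$ for $k=K$, $K+1$ and $K+2$, respectively. By \eqref{growth}, we have $Z_K\ge\frac12$, $Z_{K+1}\ge1$ and $Z_k\ge2$ for $k\ge K+2$. Now \eqref{Y} gives $Y_{K+1}\ge3$, then $Y_{K+2}\ge2$, and then $Y_k\ge2$ for all larger $k$.
\end{proof}

The result for $B_n$ cannot be obtained in the same way as that for $A_n$.

\begin{thm}\label{T-not}
The sequence $\{B_n\}_{n=0}^\infty$ is not a Stieltjes moment sequence.
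\end{thm}

\begin{proof}
Suppose that $B_n=\int x^n\,d\mu(x)$ for a nonnegative measure $\mu$ on $[0,\infty)$. Its support is bounded, since $B_n$ grows at most exponentially. So $H(u)=\int(1+ux)^{-1}d\mu(x)$ is positive and analytic on $[0,\infty)$, and equals $\sum B_n(-u)^n$ near $0$. Put $Q(u)=u(1+11u-u^2)$ and $Df=(u-3)f-(Qf')'$. By \eqref{RB} and the initial values, $DH=0$. On the other hand, $f(u)=(1+8u)^{-1/2}$ satisfies
\[
Df=\frac{1+u(16u^2-12u+25)}{(1+8u)^{5/2}}>0\qquad(u\ge0).
\]
Let $u_0$ be the positive zero of $Q$. As $Q(0)=Q(u_0)=0$, integration by parts gives $\int_0^{u_0}H\,Df\,du=\int_0^{u_0}f\,DH\,du=0$, a contradiction.
\end{proof}

When no explicit $N$ is required, an admissible sequence can be read off from the dominant singularity of the generating function.

\begin{thm}\label{T-tail}
Let $\{S_n\}$ be a real sequence, positive for large $n$, and let $G(z)=\sum S_nz^n$ have radius of convergence $1/\lambda$, where $0<\lambda<\infty$. Assume that
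\begin{itemize}
\item[(i)] $S_n=o(\lambda^n)$;
\item[(ii)] $1/\lambda$ is the only singularity of $G$ on the circle $|z|=1/\lambda$;
\item[(iii)] $G$ satisfies a homogeneous linear differential equation with polynomial coefficients for which $1/\lambda$ is a regular singular point with real exponents.
\end{itemize}
Then there is an $N$ such that $\{S_n\}_{n=N}^\infty$ is strictly infinitely log-convex.
\end{thm}

\begin{proof}
Replacing $S_n$ by $\lambda^{-n}S_n$ does not change the sign of any $(\LL^kS)_n$, so let $\lambda=1$. By (ii) and (iii), $G$ extends to a disk $|z|<R$ slit along $[1,R)$, for some $R>1$. By Fuchs' theorem, near $t=0$ the function $G(e^t)$ is a finite sum of terms $(-t)^\nu(\log(-t))^jh(t)$, with $\nu$ real and $h$ analytic at $0$. Collect these terms so that $h(0)\ne0$ and there is at most one term for each $j$ and each class of $\nu$ modulo $1$. They then have distinct orders of growth at $0$. By (i), $tG(e^t)\to0$ as $t\to0^-$, so every $\nu$ exceeds $-1$.

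We may therefore collapse the contour in Cauchy's formula onto the slit, as in singularity analysis \cite[Chapter VI]{FS}. For every small $T>0$, this gives
\begin{equation}\label{cut}
S_n=\int_0^Te^{-(n+1)t}J(t)\,dt+O(e^{-nT}),\qquad
J(t)=e^t\,\frac{G(e^t+i0)-G(e^t-i0)}{2\pi i}.
\end{equation}
The function $J$ is real, and it is a finite sum of terms $t^\nu(\log t)^jh(t)$ with $\nu>-1$. It is not identically zero, because the radius of convergence is $1$. Collecting terms again, we have $J(t)\sim c\,t^{\nu_0}|\log t|^{j_0}$ as $t\to0^+$, where $c\ne0$ and $\nu_0$ is the least exponent that occurs. By \eqref{cut},
\begin{equation}\label{asy}
S_n\sim c\,\Gamma(\nu_0+1)\,n^{-\nu_0-1}(\log n)^{j_0},
\end{equation}
so $c>0$.

Fix $\alpha$ with $0<\alpha<\nu_0+1$, and let $I\sigma(t)=\Gamma(\alpha)^{-1}\int_0^t(t-u)^{\alpha-1}\sigma(u)\,du$. The beta integral and its derivatives with respect to $\nu$ give, for $\nu\ge\nu_0$,
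\[
I\left[\frac{\partial^j}{\partial\nu^j}\left(\frac{\Gamma(\nu+1)}{\Gamma(\nu+1-\alpha)}\,t^{\nu-\alpha}\right)\right]=t^\nu(\log t)^j.
\]
The quotient of gamma functions and each of its derivatives grow at most polynomially in $\nu$. We may thus apply this formula term by term to the convergent expansion of $J$. We obtain a real function $\sigma$, integrable near $0$, with $I\sigma=J$ for small $t$ and
\[
\sigma(t)\sim\frac{c\,\Gamma(\nu_0+1)}{\Gamma(\nu_0+1-\alpha)}\,t^{\nu_0-\alpha}|\log t|^{j_0}\qquad(t\to0^+).
\]
Choose $T$ so small that \eqref{cut} holds and that $\sigma>0$ and $I\sigma=J$ on $(0,T]$. Redefine $\sigma(t)=0$ for $t>T$.

Let $s_n=\hat\sigma(n+1)$ and $g_n=(n+1)^{-\alpha}$. Since $x_n(g)=\alpha\sum_{j\ge1}(n+2)^{-2j}/j$, the sequence $m_n=g_ns_n$ is $\alpha$-admissible. Also
\[
m_n=\int_0^\infty e^{-(n+1)t}I\sigma(t)\,dt,
\]
and the part of this integral beyond $T$ is at most $e^{-nT}m_0$. Hence $S_n-m_n=O(e^{-nT})$. In view of \eqref{asy}, we have $|\log(S_n/m_n)|\le q^n$ for large $n$, where $q=e^{-T/2}$. So $(C_1)$ holds with $\varepsilon=q^N$ for all large $N$.

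Fix $\rho\in(q,1)$, and fix $\theta$ as in Theorem \ref{T-crit}. Lemma \ref{L-Pi} with $K=\lfloor\sqrt n\rfloor$ shows that $\Pi(n+1)/\Pi(n)\to1$. Thus $(C_2)$ and the requirement on $\rho$ hold for large $N$, and $q^N\Pi(N)=O(\rho^N)$. Finally, $(1+\rho^2)^{k+1}w_{k,N}=O(N^2)$ uniformly in $k$, because $1+\rho^2<2$. So $(C_3)$ holds for large $N$, and Theorem \ref{T-crit} applies.
\end{proof}

\begin{cor}\label{C-rec}
Suppose that $S_n>0$ and $\sum_{i=0}^rp_i(n)S_{n-i}=0$ for large $n$, where the $p_i$ are real polynomials of degree at most $d=\deg p_0$. Let $\chi_i$ be the coefficient of $n^d$ in $p_i$. Assume that $S_n^{1/n}\to\lambda\in(0,\infty)$, that $S_n=o(\lambda^n)$, and that $1/\lambda$ is a simple zero of $\chi(z)=\sum\chi_iz^i$ and its only zero of that modulus. Then $\{S_n\}_{n=N}^\infty$ is strictly infinitely log-convex for some $N$. In particular, this holds for the Motzkin numbers $M_n$ and the Fine numbers $F_n$.
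\end{cor}

\begin{proof}
The series $\sum_ip_i(z\frac d{dz})(z^iG)$ is a polynomial. Differentiating enough times, we get a homogeneous equation of some order $\ell\ge2$, with real polynomial coefficients and leading coefficient $z^d\chi(z)$. This gives (ii). A simple zero of the leading coefficient is a regular singular point, with exponents $0,1,\ldots,\ell-2$ and one more. The last exponent is real because the indicial polynomial is real, so (iii) holds.

For the two examples, we have
\begin{align*}
(n+2)M_n&=(2n+1)M_{n-1}+3(n-1)M_{n-2},\\
2(n+1)F_n&=(7n-5)F_{n-1}+2(2n-1)F_{n-2}.
\end{align*}
So $\chi(z)$ is $(1-3z)(1+z)$ and $(1-4z)(2+z)$, respectively. It is classical that $M_n$ and $F_n$ are asymptotic to positive multiples of $3^nn^{-3/2}$ and $4^nn^{-3/2}$.
\end{proof}

Our last application concerns the generalized Ap\'ery numbers
\[
A_n(r,s)=\sum_{k=0}^n\binom nk^r\binom{n+k}k^s,
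\]
whose infinite log-convexity for $r,s\ge1$ was raised as a problem in \cite[Section 5]{WZ}. For $s=0$ they are the Franel numbers of order $r$.

\begin{cor}\label{C-gen}
For all integers $r\ge1$ and $s\ge0$ with $r+s\ge2$, there is an $N$ such that $\{A_n(r,s)\}_{n=N}^\infty$ is strictly infinitely log-convex.
\end{cor}

\begin{proof}
Choose $\tau\in(0,1)$ so that $a=\tau/(1-\tau)$ and $b=\tau/(1+\tau)$ satisfy $a^rb^s=1$. Put $\lambda=(1+a)^r(1-b)^{-s}$. On the torus of dimension $r+s-1$ defined by $|u_i|=a$, $|v_j|=b$ and $u_1\cdots u_rv_1\cdots v_s=1$, let
\[
W=\prod_{j=1}^s(1-v_j)^{-1},\qquad\Phi=W\prod_{i=1}^r(1+u_i).
\]
The mean of a monomial over this torus is $1$ if all its exponents are equal, and $0$ otherwise. So $A_n(r,s)$ is the mean of $W\Phi^n$, and $G(z)$ is the mean of $W/(1-z\Phi)$. We have $|\Phi|<\lambda$ except at the point $u_i=a$, $v_j=b$, where $\Phi=\lambda$. Hence $A_n(r,s)=o(\lambda^n)$, and $G$ is analytic at every $z\ne1/\lambda$ with $|z|\le1/\lambda$. By Stirling's formula, the term $k=\lfloor\tau n\rfloor$ of the sum is $\lambda^ne^{o(n)}$, so the radius of convergence is $1/\lambda$. This proves (i) and (ii).

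By Zeilberger's theorem \cite{PWZ}, $A_n(r,s)$ satisfies a linear recurrence with polynomial coefficients, so $G$ satisfies a linear differential equation with polynomial coefficients. If a power series with integer coefficients and positive radius of convergence satisfies such an equation, then its homogeneous equation of least order has only regular singular points, all with rational exponents. This is a case of the theorem of Andr\'e, Chudnovsky and Katz on $G$-functions; see \cite{Andre,DGS}. Thus (iii) holds.
\end{proof}

One cannot always take $N=0$ in these corollaries. The Motzkin numbers are not $2$-log-convex from the start \cite{HZ}, and the sequence $A_n(6,1)=1,3,199,10227,\ldots$ is not even log-convex. We leave open the problem of finding the least $N$ for these sequences, and of deciding for which pairs $(r,s)$ it is $0$.

\end{document}
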